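# Hypersurface complements, complete metrics and the degree of gradient maps

Claude

*Autonomous unpublished manuscript*

## Introduction

Morse theory has long been used to compare a complex variety with its hyperplane sections; see Milnor's book [M, §7]. On the complement of a projective hypersurface the natural Morse functions are not proper. The usual remedy, since the work of Hamm and Lê [HL], is to stratify the hypersurface. In this paper we give a short proof of the main theorem of Dimca and Papadima [DP, Th. 1], in which a choice of metric does this job instead.

Their theorem says that a hypersurface complement in $\mathbb P^n$ is built, up to homotopy, from a generic hyperplane section and a number of $n$-cells equal to the degree of the gradient map. It settled a conjecture of Dolgachev [Do] and led to the minimality of arrangement complements. It is also an ingredient in Huh's work on chromatic polynomials [Hu].

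The proof rests on one identity, Lemma 4. The complement is a finite quotient of the Milnor fiber, and so inherits a complete metric. In this metric, the length of the gradient of $|\ell|$, for a linear form $\ell$, is the distance from $\ell$ to the value of the gradient map. The identity locates the critical points, and it also bounds the gradient from below at infinity. The classical Morse argument then gives the cells and their number together.

## 1. The main results

Let $h\in\mathbb C[x_0,\dots,x_n]$, $n\ge1$, be homogeneous of degree $m>0$, not necessarily reduced. Let $V(h)\subset\mathbb P^n$ be its zero set and $D(h)=\mathbb P^n\setminus V(h)$. We identify the hyperplane $H=\{\ell=0\}$ with the point $[\ell]$ of the dual space $\check{\mathbb P}^n$. By Euler's relation
$$dh_x(x)=m\,h(x),\tag{1}$$
the gradient map
$$\gamma=\operatorname{grad}(h):D(h)\to\check{\mathbb P}^n,\qquad [x]\mapsto[dh_x],$$
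is well defined. Its degree is the number of points in a general fiber, and is zero if $\gamma$ is not dominant.

Call $H=\{\ell=0\}$ *good* if $[\ell]$ is a regular value of $\gamma$ and has a compact neighborhood $B$ with $\gamma^{-1}(B)$ compact. Empty preimages are allowed.

**Theorem 1** (Dimca–Papadima). *Let $H$ be a hyperplane which is either*

(a) *good, or*

(b) *transversal to all strata of an algebraic Whitney stratification of $V(h)$.*

*Then there is a CW complex, consisting of $D(h)\cap H$ and exactly $\deg\gamma$ further cells, all of dimension $n$, which has the homotopy type of $D(h)$. Consequently*
$$\deg\gamma=(-1)^n\chi(D(h)\setminus H).$$
*Each of the conditions* (a), (b) *holds on a nonempty Zariski open subset of $\check{\mathbb P}^n$.*

Case (a) already gives the statement of [DP, Th. 1]. It is proved in Sections 2 and 3 from a dimension count, Sard's theorem, the Morse lemma and elementary homotopy theory. Case (b) is the explicit meaning of "generic" indicated in [DP]. It follows from case (a) by moving the hyperplane, in Section 4, which is the only place where stratifications appear.

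Two polynomials with the same zero set have the same complement and a common good hyperplane. So, as in [DP], one obtains Dolgachev's conjecture.

**Corollary 2.** *The number $\deg\operatorname{grad}(h)$ is determined by the set $V(h)$.*

The proof of Theorem 1 in [DP] takes the existence of the cells from Hamm's Lefschetz theorem [H, Th. 5]. It counts them through a second decomposition, that of the Milnor fiber, which relies on Némethi's affine Lefschetz theory [N] and on global polar curves. None of these results is used here.

Several later proofs treat the numerical statements, but do not produce the cell decomposition. Fassarella and Pereira [FP] obtain Corollary 2 from resolution of singularities and logarithmic foliations. The Euler characteristic formula is derived algebraically by Fassarella and Medeiros [FM] and by Aluffi [A]. Siersma and Tibăr [ST, §2] deduce an equivalent formula from Lê's theorem on complex links.

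Our argument borrows two ideas. The first is to use the function $|\ell|$ on the Milnor fiber and let it descend to the complement. For arrangements this is done by Randell [R], who truncates the fiber and must then control the boundary.

The second is to replace properness by a lower bound for the gradient in a complete metric. This is due to Palais and Smale [PS], and Kaveh [K] applied it to linear functions on affine varieties. The closest work is that of Maxim, Rodriguez and Wang [MRW, §§2–3], following Liu, Maxim and Wang [LMW]. They derive such a bound from the generic finiteness of a conormal projection, and Lemmas 3–5 below adapt that mechanism to $\gamma$.

Their Theorem 3.1 concerns a general affine section $\{\ell=c\}$ of a smooth affine variety. On the Milnor fiber such a section is not invariant under the covering group, so it does not descend to $D(h)$. Their proof also uses a fibration theorem, the finiteness of the bifurcation set, near the section and near infinity. Here we work on $D(h)$ itself, and let the gradient flow run all the way from infinity down to the section. No fibration theorem is then needed.

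## 2. The Milnor fiber metric and the gradient map

**Lemma 3.** *The good hyperplanes contain a nonempty Zariski open set. If $\{\ell=0\}$ is good, then $\gamma^{-1}([\ell])$ has exactly $\deg\gamma$ points.*

*Proof.* The graph $G\subset\mathbb P^n\times\check{\mathbb P}^n$ of $\gamma$ is an irreducible, locally closed subvariety of dimension $n$. Hence $\overline G\setminus G$ is closed of dimension $<n$, and so is its image $\Delta\subset\check{\mathbb P}^n$. If a compact set $B$ misses $\Delta$, then $\gamma^{-1}(B)\cong\overline G\cap(\mathbb P^n\times B)$ is compact. The critical values of $\gamma$ form a constructible set, of measure zero by Sard's theorem, so they lie in a proper algebraic subset $\Delta'$. Every point outside $\Delta\cup\Delta'$ is good.

Over a small open ball around a good point, $\gamma$ is a proper local homeomorphism, hence a finite covering, possibly empty. The ball contains general points, so the number of sheets is $\deg\gamma$. ∎

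By (1), the Milnor fiber $F=\{h=1\}$ is a smooth closed hypersurface of $\mathbb C^{n+1}$. It is therefore complete in the metric induced by the standard Hermitian one. The $m$-th roots of unity act on $F$ freely and isometrically, with quotient $D(h)$. *We give $D(h)$ the quotient metric, which is complete.*

Write $H=\{\ell=0\}$ with $\|\ell\|=1$. The function $|\ell|$ on $F$ is invariant, and descends to
$$u:D(h)\to[0,\infty),\qquad u([x])=\frac{|\ell(x)|}{|h(x)|^{1/m}}.$$
This function is continuous, its zero set is $Z=D(h)\cap H$, and it is smooth off $Z$. Critical points will always mean critical points off $Z$.

**Lemma 4.** *Regard $\gamma(p)$ as a complex line in the Hermitian space of linear forms. Then for all $p\in D(h)\setminus Z$,*
$$\|\nabla u(p)\|=\operatorname{dist}(\ell,\gamma(p)).\tag{2}$$

*Proof.* Let $x\in F$ lie over $p$. The differential of $|\ell|$ at $x$ is $\operatorname{Re}(\theta\ell)$, where $\theta=\overline{\ell(x)}/|\ell(x)|$. On the complex subspace $T_xF=\ker dh_x$, this real form has the same norm as $\ell$.

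The norm of the restriction of a linear form to a subspace is its distance to the annihilator of that subspace. Here the annihilator is $\mathbb C\,dh_x=\gamma(p)$. ∎

**Lemma 5.** *Suppose that $H$ is good.*

(i) *There are a compact set $K\subset D(h)\setminus Z$ and $c>0$ such that $\|\nabla u\|\ge c$ outside $Z\cup K$.*

(ii) *The function $u$ has exactly $\deg\gamma$ critical points, all nondegenerate of index $n$.*

*Proof.* If $[x]\in D(h)$ and $dh_x$ is proportional to $\ell$, then $\ell(x)\ne0$ by (1). Thus $\gamma^{-1}([\ell])$ misses $Z$.

(i) Take $B$ as in the definition of a good hyperplane. The compact set $\gamma(\gamma^{-1}(B)\cap Z)$ does not contain $[\ell]$. After shrinking $B$, we may therefore assume that $K=\gamma^{-1}(B)$ misses $Z$. The continuous function $\operatorname{dist}(\ell,\cdot)$ on the compact space $\check{\mathbb P}^n$ vanishes only at $[\ell]$, so it has a positive lower bound outside $B$. Now apply (2).

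(ii) By (2) the critical set is $\gamma^{-1}([\ell])$, and Lemma 3 counts it. Let $x\in F$ lie over a critical point. Choose linear coordinates $(z_0,z)\in\mathbb C\times\mathbb C^n$ with $\ell=z_0$. Since $dh_x$ is a nonzero multiple of $dz_0$, near $x$ the fiber $F$ is a holomorphic graph $z_0=\psi(z)$. Here $x=(\psi(a),a)$, with $\psi(a)\neq0$ and $d\psi_a=0$. In the chart $z$,
$$u=|\psi|,\qquad \gamma=\Big(1:-\frac{\partial\psi}{\partial z_1}:\dots:-\frac{\partial\psi}{\partial z_n}\Big).$$
As $[\ell]$ is a regular value of $\gamma$, the Hessian of $\psi$ at $a$ is invertible. So in suitable complex affine coordinates $w$ centered at $a$ we have $\psi=\psi(a)\big(1+\sum w_j^2+O(|w|^3)\big)$. Hence
$$u=|\psi(a)|\,\big(1+|\operatorname{Re}w|^2-|\operatorname{Im}w|^2+O(|w|^3)\big),$$
and the critical point is nondegenerate of index $n$. ∎

## 3. Morse theory on complete manifolds

The next result is a variant of Palais–Smale theory which starts at the zero level. We prove it in full. Step 2 is Milnor's construction [M, §3].

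**Proposition 6.** *Let $M$ be a connected complete Riemannian manifold. Let $u:M\to[0,\infty)$ be continuous, and smooth off its zero set $Z$, and suppose that $Z$ is a CW complex. Assume that*

$(*)$ *$\|\nabla u\|$ has a positive lower bound outside $Z\cup K$, for some compact $K\subset M\setminus Z$.*

*If $u$ has exactly $k$ critical points, all nondegenerate of index $n$, then $M$ is homotopy equivalent to a CW complex $Z\cup e_1^n\cup\dots\cup e_k^n$, by a map which is the identity on $Z$.*

*Proof. Step 1.* Let $v:M\to[0,\infty)$ be any continuous function with zero set $Z$, smooth off $Z$ and satisfying $(*)$. Suppose that $v$ has no critical value in $[a,b]$, where $0\le a<b\le\infty$. We claim that $\{v\le a\}$ is a strong deformation retract of $\{v\le b\}$.

By $(*)$ and the compactness of $K\cap\{a\le v\le b\}$, the vector field $-\nabla v/\|\nabla v\|^2$ has length at most some constant $C$ on $\{a<v\le b\}$. Its flow $\phi$ satisfies $v(\phi_t(x))=v(x)-t$. For $x$ in this set, $\phi_t(x)$ exists for $0\le t<v(x)-a$. Indeed, a trajectory which stopped earlier would, by bounded speed and completeness, converge to a point of the same set, and could be continued.

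For $0\le s<1$ put
$$r_s(x)=\begin{cases}\phi_{s(v(x)-a)}(x)&\text{if } a<v(x)\le b,\\ x&\text{if } v(x)\le a.\end{cases}$$
Then
$$\operatorname{dist}(r_s(x),r_{s'}(x))\le C\,|s-s'|\,\max(v(x)-a,0).\tag{3}$$
Taking $s'=0$ shows that $r_s(x)$ is jointly continuous also where $v(x)=a$. By (3) and completeness, $r_s$ converges locally uniformly as $s\to1$ to a map $r_1$ into $\{v\le a\}$. The family $(r_s)_{0\le s\le1}$ proves the claim.

*Step 2.* Let $t>0$ be a critical value of $u$. Around the critical points on this level choose disjoint Morse charts in $M\setminus Z$, in which
$$u=t-|\xi|^2+|\eta|^2,\qquad \xi\in\mathbb R^n.$$
Take $0<\varepsilon<t/4$ so small that $t$ is the only critical value in $[t-\varepsilon,t+\varepsilon]$ and each chart contains the compact ellipsoid $E=\{|\xi|^2+2|\eta|^2\le2\varepsilon\}$. Let $A$ be $\{u\le t-\varepsilon\}$ with the $n$-cells $\{|\xi|^2\le\varepsilon,\ \eta=0\}$ attached, one in each chart. We claim that $A$ is a strong deformation retract of $\{u\le t+\varepsilon\}$.

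Choose a smooth $\beta:[0,\infty)\to[0,2\varepsilon]$ with $\beta(0)>\varepsilon$, $-1<\beta'\le0$, and $\beta=0$ on $[2\varepsilon,\infty)$. Set
$$v=u-\beta(|\xi|^2+2|\eta|^2)$$
on the ellipsoids, and $v=u$ elsewhere. On each $E$ we have $0<t-4\varepsilon\le v\le u\le t+\varepsilon$. So $v$ has zero set $Z$, and $\{v\le t+\varepsilon\}=\{u\le t+\varepsilon\}$. Moreover $v$ satisfies $(*)$, once the ellipsoids are added to $K$. Since
$$dv=-(1+\beta')\,d|\xi|^2+(1-2\beta')\,d|\eta|^2,\tag{4}$$
the only critical point of $v$ in $E$ is the center, where $v<t-\varepsilon$. By Step 1, the set $\{u\le t+\varepsilon\}$ deforms onto $W=\{v\le t-\varepsilon\}$.

We have $A\subset W$, because $v\le u$ and, by (4), $v$ decreases with $|\xi|$ on each cell. Also $W\setminus A$ lies in the ellipsoids. In each chart $A$ is given by
$$|\eta|\le R(\xi),\qquad R(\xi)=\sqrt{\max(|\xi|^2-\varepsilon,0)}.$$
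On $W\cap E$, keep $\xi$ fixed and move $\eta$ linearly to the nearest point of the ball $|\eta|\le R(\xi)$. This homotopy fixes $A\cap E$, stays in $E$, and by (4) does not increase $v$. Extended by the identity on $A$, it deforms $W$ onto $A$.

*Step 3.* Step 1 with $a=0$ deforms a low sublevel set of $u$ onto $Z$. With $b=\infty$, it deforms $M$ onto a high sublevel set. In between, Steps 1 and 2 attach one $n$-cell for each critical point.

Recall that a homotopy equivalence $f:X\to Y$ extends to a homotopy equivalence $X\cup_\alpha e^n\to Y\cup_{\alpha'}e^n$ whenever $\alpha'$ is homotopic to $f\alpha$ [M, Lemmas 3.6 and 3.7]. Apply this to the cells one at a time, with $Y=Z\cup e^n_1\cup\dots\cup e^n_j$. By cellular approximation, $\alpha'$ may be chosen with image in the $(n-1)$-skeleton of $Y$, which lies in $Z$. This gives the required complex. ∎

*Proof of Theorem 1, case* (a). The smooth manifold $Z=D(h)\cap H$ can be triangulated. By Lemma 5, Proposition 6 applies to $u$ on $D(h)$, with $k=\deg\gamma$. This is the claim on the homotopy type. The additivity of the Euler characteristic for complex varieties then gives
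$$\chi(D(h)\setminus H)=\chi(D(h))-\chi(Z)=(-1)^n\deg\gamma.$$
The genericity of condition (a) is Lemma 3. ∎

*Example 7.* Take $h=x_0x_1$ and $\ell=(x_0+x_1)/\sqrt2$. In [DP, Ex. 13] this case is used to show that truncating $F$ by a large ball creates eight critical points on the boundary. In the coordinate $w=x_0/x_1$ on $D(h)=\mathbb C^*$, formula (2) reads
$$\|\nabla u\|=\frac{|w-1|}{\sqrt{2(1+|w|^2)}}.$$
This tends to $1/\sqrt2$ at both ends of $\mathbb C^*$, and vanishes only at $w=1$. So $\mathbb C^*$ is obtained from the point $Z=\{-1\}$ by attaching one $1$-cell, and no boundary has to be examined.

## 4. Transversal hyperplanes

To move the hyperplane we use two standard facts; see [GWPL, Chs. I and II].

(W1) Products and transversal intersections of Whitney stratifications are Whitney stratifications.

(W2) (Thom's first isotopy lemma.) Let $\pi:N\to T$ be a proper smooth map of manifolds which is a submersion on each stratum of a Whitney stratification of $N$. Then $\pi$ is locally trivial, by homeomorphisms preserving the strata.

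*Proof of Theorem 1, case* (b). Add the open stratum $D(h)$ to the given stratification, to obtain a Whitney stratification of $\mathbb P^n$. Let $T\subset\check{\mathbb P}^n$ be the set of hyperplanes transversal to it.

Consider the pairs $(x,H)$ with $x\in V(h)\cap H$ and $T_xS\subset T_xH$, where $S$ is the stratum through $x$. Over $S$ they form a bundle with fiber $\mathbb P^{n-1-\dim S}$. So the set of all such pairs is constructible of dimension $n-1$, and it is closed by Whitney's condition (a). Its image in $\check{\mathbb P}^n$ is the complement of $T$. Hence $T$ is Zariski open and nonempty. In particular $T$ is connected and, by Lemma 3, contains a good hyperplane.

Now let $I=\{(x,H):x\in H\}\subset\mathbb P^n\times T$, and let $g(x,H)=0$ be a local equation of this smooth hypersurface. By the definition of $T$, at each point of $I$ the form $d_xg$ is nonzero on $T_xS$. It follows that $I$ is transversal to $S\times T$, and that $(S\times T)\cap I\to T$ is a submersion. By (W1), the sets $(S\times T)\cap I$ and $(S\times T)\setminus I$ form a Whitney stratification of $\mathbb P^n\times T$. The projection to $T$ is proper, and is a submersion on each of them.

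By (W2), the homeomorphism type of the pair $(D(h),D(h)\cap H)$ is the same for all $H\in T$. The conclusions of the theorem depend only on this type, and by case (a) they hold for the good members of $T$. ∎
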